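\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Positive braids have no finite convergent presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monoidal category of positive braids is shown to have no finite convergent presentation by a 3-polygraph, whatever generators are chosen. This settles the positive-braid form of a question of Guiraud and Malbos. For the category of all braids, it follows that any finite convergent presentation with the crossing among its generators must have a rule which increases the number of crossings. Both results are deduced from the nonexistence of a normal form for positive braids that can be checked locally, uniformly in the number of strands.
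\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Convergent presentations.}
A monoidal category may be presented by generating morphisms and rules for rewriting string diagrams. Such data form a computad~\cite{Street}, or 3-polygraph~\cite{Burroni}. The presentation is \emph{convergent} if rewriting terminates and is confluent. A finite convergent presentation gives every morphism a canonical diagram, reached by local moves applied in any order, and is the usual starting point for proving coherence by rewriting~\cite{Polygraphs}.

\paragraph{The problem for braids.}
The category of permutations has a finite convergent presentation, with one generating crossing and two rules~\cite{Lafont}. One rule cancels a double crossing, and the other is the Yang--Baxter move. Keeping only the second gives the category ${\bf B}^+$ of positive braids. Making its crossing invertible gives the category ${\bf B}$ of braids. These are among the first examples of presented monoidal categories~\cite[Appendix C.1]{Polygraphs}, but no finite convergent presentation has been found for either. In 2009 Guiraud and Malbos~\cite{GM} raised the existence of convergent presentations for particular 2-categories as an open problem, and singled out~${\bf B}$.

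The difficulty lies in the freedom to add generators. Kapur and Narendran~\cite{KN} showed that the positive braid monoid on three strands has no finite convergent presentation on its two usual generators, and yet has one as soon as their product is added as a third. A negative answer must therefore deal with every finite set of auxiliary braids at once.

\paragraph{Our results.}
We solve the problem for positive braids.

\begin{theoremA}
The monoidal category ${\bf B}^+$ has no finite convergent presentation.
\end{theoremA}

\noindent
In a presentation of ${\bf B}$, call a generator \emph{positive} if it represents a positive braid. We count the crossings of a diagram by assigning to each generator the least number of crossings of the braid it represents.

\begin{theoremB}
The monoidal category ${\bf B}$ has no finite convergent presentation in which the normal forms of positive braids are built from positive generators. In particular, it has none in which the crossing is a generator and no rule increases the number of crossings.
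\end{theoremB}

\noindent
Theorem B does not answer the question for ${\bf B}$ in full. We have not excluded presentations in which the normal form of some positive braid uses a generator that is not positive. Table~\ref{tbl:results} summarises the situation.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
{\bf Structure} & {\bf Finite convergent presentation} \\
\hline
Positive braids on a fixed number of strands & Exists~\cite{GGM} \\
Monoidal category of permutations & Exists~\cite{Lafont} \\
${\bf B}^+$ & Does not exist (Theorem A) \\
${\bf B}$, with positive braids kept positive & Does not exist (Theorem B) \\
${\bf B}$, without restriction & Open \\
\hline
\end{tabular}
\caption{Finite convergent presentations for braids and permutations.}
\label{tbl:results}
\end{table}

\paragraph{Our techniques.}
We use only that normal forms are unique and are recognised by forbidding bounded patterns. When two strands twist many times, the normal form contains a long repetition of a single generator. No bounded pattern can reach across this repetition, so normal forms can be cut there and spliced together.

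Now let a third strand pass across the twisting pair. The twist slides through the pass, so the normal form must place much of it either early or late. We show that the two behaviours cannot both occur: splicing would give two normal forms for one braid. On the other hand, two strands passing in opposite directions always leave some twist early. By symmetry, some twist is also left late.

\subsection{Related work}

\paragraph{Rewriting with a fixed number of strands.}
Each braid group has a finite convergent presentation~\cite{HM}, and so does each positive braid monoid~\cite{GGM}. These presentations come from Garside's theory~\cite{Garside}, and their generators involve all the strands at once. Theorem A shows that no finite stock of generators and rules serves for all numbers of strands.

\paragraph{Obstructions to convergence.}
For monoids, the classical obstructions are Squier's finiteness conditions~\cite{Squier,SOK}. These cannot be applied to the endomorphism monoids of ${\bf B}^+$ to prove Theorem A, since each of those monoids has a finite convergent presentation. For 2-categories, finite derivation type is not even a necessary condition~\cite{GM}. Guiraud and Malbos identify indexed critical branchings as a major difficulty in the usual presentation of braids; our argument does not examine branchings. It uses Viennot's description of partially commutative words as heaps~\cite{Viennot}, the pumping argument for finite automata, and an elementary fact about factorisations of cyclic groups (see~\cite{SS}), which we prove where it is needed.

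\subsection{Outline of the paper}

Section~\ref{sec:background} recalls presentations, positive braids and diagrams. In Section~\ref{sec:local} we define local normal forms, state that none exists, and deduce Theorems A and B. In Section~\ref{sec:links} we show how to splice normal diagrams along twists. In Section~\ref{sec:tests} we cut pieces out of the normal forms of two test braids. In Section~\ref{sec:proof} we splice these pieces to reach a contradiction.

\section{Background}\label{sec:background}

\subsection{Presentations}

A \emph{PRO} is a strict monoidal category whose objects are the natural numbers under addition. We write composition from left to right. A \emph{presentation} of a PRO ${\bf C}$ consists of a set of generating morphisms, a set of \emph{rules} $u\Rightarrow v$ between parallel morphisms of the free PRO on these generators, and an isomorphism between the resulting quotient and ${\bf C}$. This is the same as a 3-polygraph presenting ${\bf C}$ as a 2-category with one 0-cell.

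A rule $u\Rightarrow v$ rewrites $f\,(\id_m\otimes u\otimes \id_n)\,g$ to $f\,(\id_m\otimes v\otimes \id_n)\,g$. A morphism of the free PRO is \emph{irreducible} if no rule applies to it. In a convergent presentation, every morphism of ${\bf C}$ has exactly one irreducible representative, its \emph{normal form}. This is the only consequence of convergence that we need.

\subsection{Positive braids}

Let $B^+$ be the monoid with generators $\sigma_i$, for $i\in\Z$, and relations
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).
\]
The letter $\sigma_i$, of \emph{index} $i$, crosses the strands in positions $i$ and $i+1$. The submonoid $B_n^+$ is generated by $\sigma_1,\dots,\sigma_{n-1}$. The PRO ${\bf B}^+$ has ${\bf B}^+(n,n)=B_n^+$ and no other morphisms, and ${\bf B}$ is defined likewise from the braid groups. Positive braid monoids embed in braid groups~\cite{Garside}, so $B^+$ is cancellative and ${\bf B}^+\subset{\bf B}$.

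All words for a given positive braid have the same length and use the same set of letters. They also have the same number of crossings between any two given strands. \emph{Deleting} a strand means erasing it and its crossings, and moving the strands on its right one position to the left. This respects the relations, so it is well defined on braids.

For $p\le q$, define the \emph{passes} $\alpha_{p,q}=\sigma_p\sigma_{p+1}\cdots\sigma_q$ and $\delta_{q,p}=\sigma_q\sigma_{q-1}\cdots\sigma_p$. The relations give
\begin{equation}\label{eq:slide}
\sigma_{i+1}\,\alpha_{p,q}=\alpha_{p,q}\,\sigma_i,\qquad
\sigma_i\,\delta_{q,p}=\delta_{q,p}\,\sigma_{i+1}\qquad(p\le i<q).
\end{equation}

\begin{definition}
A word is \emph{rigid} if the indices of consecutive letters differ by at most one, and it has no subword $\sigma_i\sigma_{i\pm1}\sigma_i$.
\end{definition}

\noindent
Subwords always consist of consecutive letters. No relation applies to a rigid word, so it is the only word for its braid.

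\subsection{Diagrams}

Fix a finite set of \emph{tiles}, each with a width $w\ge2$ and a nontrivial braid in $B_w^+$. A tile may be placed on any interval of $w$ consecutive positions in $\Z$. It occupies the whole interval, including any strands that it does not cross.

\begin{definition}
A \emph{diagram} is a word in placed tiles, up to exchanging consecutive tiles that occupy disjoint intervals. It represents the product of the braids of its tiles.
\end{definition}

\noindent
The tiles of a diagram are partially ordered. The order is generated by declaring that $\tau$ lies \emph{below} $\tau'$ if $\tau$ is written earlier and their intervals meet. A diagram $H$ is a \emph{factor} of $D$ if $D=D_1HD_2$. Factors correspond to convex subsets of the partial order~\cite{Viennot}.

Choose a word in the $\sigma_i$ for each tile. A \emph{reading} of a diagram is the word obtained by listing its tiles in a compatible order and substituting the chosen words. We use two facts throughout.
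\begin{itemize}
\item The sequence of crossings met by a strand is the same in every reading. If one crossing precedes another along a strand, then its tile is equal to or below the tile of the other. This holds because a strand keeps its position between consecutive crossings.
\item If a diagram represents a rigid word, then its tiles are totally ordered and cut that word into subwords. This holds because consecutive letters of a rigid word share a position.
\end{itemize}

\section{Local normal forms}\label{sec:local}

\subsection{Definition and symmetries}

\begin{definition}
A \emph{local normal form} consists of a finite set of tiles, an integer $K\ge2$ bounding their widths and their numbers of crossings, and a set $\N$ of diagrams, called \emph{normal}, such that:
\begin{itemize}
\item[(N1)] every element of $B^+$ is represented by exactly one normal diagram;
\item[(N2)] translates of normal diagrams are normal;
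\item[(N3)] a diagram is normal if and only if all its factors with at most $K$ tiles are normal.
\end{itemize}
\end{definition}

\noindent
By (N3), every factor of a normal diagram is normal.

For $r\in\Z$, the map $\sigma_i\mapsto\sigma_{r-i}$ extends to an automorphism of $B^+$, which we call a \emph{mirror}. It also extends to an anti-automorphism, which we call a \emph{half-turn}. Applying these maps to tiles and diagrams gives new local normal forms $\N^{m}$ and $\N^{h}$, with the same $K$. By (N2), they do not depend on $r$. Both operations are involutions.

\subsection{Theorem statement}

\begin{theorem}\label{thm:main}
There is no local normal form.
\end{theorem}

\noindent
We first explain how this implies the results of the introduction.

\begin{proposition}\label{prop:reduction}
Let ${\bf C}$ be a PRO containing ${\bf B}^+$. Suppose that ${\bf C}$ has a finite convergent presentation in which the normal forms of positive braids are built from generators representing positive braids. Then there is a local normal form.
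\end{proposition}

\begin{proof}
Take as tiles the generators that represent nontrivial positive braids. The morphisms $n\to n$ of the free PRO that are built from tiles are exactly the diagrams placed within an interval of $n$ positions.

Each $\id_n$ is irreducible, since otherwise every morphism $n\to n$ would be reducible. By uniqueness, a generator representing an identity is reducible, and so is every morphism containing it. Hence the normal forms of positive braids are built from tiles. It also follows that the source of every rule contains a generator.

Choose $K$ to bound the width and number of crossings of each tile, and the width and number of generators of the source of each rule. Call a diagram normal if none of its factors is a translate of the source of a rule. Then (N2) and (N3) hold.

Given $g\in B^+$, choose an interval $I$ containing all positions within distance $2K$ of a position crossed in $g$. Every tile of a diagram for $g$ contains a letter of $g$. So this diagram lies in $I$, as do all the wires of any source of a rule that occurs in it. The normal diagrams for $g$ are therefore exactly its irreducible representatives on the wires of $I$. This proves (N1).
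\end{proof}

\begin{proof}[Proof of Theorems A and B]
Theorem A and the first assertion of Theorem B follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:reduction}.

For the second assertion, a positive braid of length $\ell$ has a representative with $\ell$ crossings, so its normal form has at most $\ell$. The exponent sum of a generator is at most its number of crossings, with equality only if it is positive. The exponent sums of the generators in the normal form add up to $\ell$, so all these generators are positive.
\end{proof}

\noindent
For the rest of the paper, $\N$ denotes a local normal form.

\section{Runs and links}\label{sec:links}

\subsection{Runs}

\begin{lemma}\label{lem:run}
There are an integer $d\ge1$ and a tile $t$, whose placements $t_j$ represent $\sigma_j^d$, with the following properties.
\begin{enumerate}
\item Every power of $t_j$ is normal.
\item For each $k$ and all sufficiently large $n$, the normal diagram for $\sigma_j^n$ has $t_j^k$ as a factor.
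\end{enumerate}
\end{lemma}

\begin{proof}
By (N2) we may fix $j$, and we may assume $k\ge K$. A diagram for $\sigma_j^n$ is a totally ordered word of at least $n/K$ tiles, drawn from a finite set of placed tiles. For large $n$, the normal one therefore has a factor $PQP$ in which $P$ has $k$ tiles.

Every factor of $(PQ)^r$ with at most $K$ tiles is a factor of $PQP$, so every power of $PQ$ is normal. In particular, all cyclic rotations of $PQ$ are normal. They represent the same braid, so they are equal by (N1). Thus $PQ$ is a power of a single placed tile $t_j$, all of whose powers are normal, and $P=t_j^k$.

This tile does not depend on $k$ or $n$. Indeed, suppose that $t_j$ and $t'_j$ represent $\sigma_j^d$ and $\sigma_j^{d'}$, and that all their powers are normal. Then $t_j^{d'}=(t_j')^{d}$ by (N1).
\end{proof}

\begin{definition}
The \emph{run at $j$} is the diagram $t_j^K$. A normal diagram \emph{ends at $j$} if it has a greatest tile and has the form $D_0\,t_j^K$. It \emph{starts at $i$} if it has a least tile and has the form $t_i^K D_0$. A \emph{link from $i$ to $j$} is a normal diagram that starts at $i$ and ends at $j$.
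\end{definition}

\subsection{Splicing}

\begin{lemma}\label{lem:splice}
Suppose that $D$ ends at $j$ and $D'$ starts at $j$. Then $D\,t_j^k\,D'$ is normal for every $k\ge0$. It starts at $i$ if $D$ does, and ends at $l$ if $D'$ does.
\end{lemma}

\begin{proof}
Write $D=D_0t_j^K$ and $D'=t_j^KD_0'$. Each tile of $D_0$ is joined to the greatest tile of $D$ by an increasing chain of overlapping tiles. The last member of this chain in $D_0$ meets the interval occupied by $t_j$. So in $D_0\,t_j^{2K+k}D_0'$, every tile of $D_0$ lies below all the displayed copies of $t_j$. Dually, every tile of $D_0'$ lies above them all.

Consider a factor with at most $K$ tiles. If it meets $D_0$, it lies within $D$, since otherwise convexity would force it to contain the whole run as well. Dually, if it meets $D_0'$, it lies within $D'$. In the remaining case it is a power of $t_j$. The factor is normal in each case, so (N3) applies.

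Finally, every tile of $D$ lies below every other tile of the product, and dually for $D'$. This gives the last assertion.
\end{proof}

\subsection{Phases}

Inserting copies of $t_j$ changes a twist only by multiples of $d$. The next lemma will allow us to match the residues.

\begin{lemma}\label{lem:phase}
Let $u$ and $v$ be words such that $u\sigma_j^2v$ is rigid, and let $k\ge0$. There is an $n\ge0$ such that the normal diagram for $u\sigma_j^{n+k}$ ends at $j$ and the normal diagram for $\sigma_j^nv$ starts at $j$.
\end{lemma}

\begin{proof}
Let $S\subset\Z/d$ be the set of residues of those $n\ge0$ for which the normal diagram for $u\sigma_j^n$ ends at $j$. Define $E\subset\Z/d$ likewise, for the diagram for $\sigma_j^nv$ to start at $j$. Appending copies of $t_j$ shows, by Lemma~\ref{lem:splice}, that every sufficiently large $n$ with residue in $S$ has the defining property. The same holds for $E$.

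We claim that addition $S\times E\to\Z/d$ is a bijection. For $n\ge2$ the word $u\sigma_j^nv$ is rigid, so its normal diagram is totally ordered. The tiles lying inside the displayed power form a factor with at least $n-2K$ crossings. For large $n$, this factor contains $t_j^{2K}$. Cutting in the middle of $t_j^{2K}$ writes the residue of $n$ as an element of $S+E$. This proves surjectivity.

For injectivity, suppose $s+e=s'+e'$. Choose normal diagrams $P,Q,P',Q'$ witnessing the residues $s,e,s',e'$. For suitable arbitrarily large $r$ and $r'$, the diagrams $P\,t_j^r\,Q$ and $P'\,t_j^{r'}Q'$ represent the same rigid word. Both are normal, so they are equal, and they cut this word at the same places. For large $r$ and $r'$ the two displayed powers of $t_j$ overlap. Counting letters from the end of $u$, the cuts in the overlap have residue $s$ in the first diagram and $s'$ in the second. Hence $s=s'$ and $e=e'$.

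Subtraction $S\times E\to\Z/d$ is now injective too, since $s-e=s'-e'$ means $s+e'=s'+e$. It is therefore bijective. Choose $s-e\equiv k$, and take $n$ large with residue $e$.
\end{proof}

\section{Two test braids}\label{sec:tests}

\subsection{The braids and their symmetries}

Fix $L\ge2K+4$ and put $R=2L-1$. For a large integer $M$, consider the rigid words
\[
X=\sigma_0^{2M}\,\alpha_{1,R-1}\,\sigma_R^{2M},\qquad
Y_1=\sigma_{L-1}^{2M},\qquad
Y_2=\sigma_{L-1}^{2M}\,\delta_{L-2,\,2-L}\,\sigma_{1-L}^{2M}.
\]
The test braids are $T_1=XY_1$ and $T_2=XY_2$. We write $T=XY$ for either one. Six strands are named according to their starting positions.
\[
\begin{array}{c|cccccc}
\text{strand} & c^+ & a^- & a & c & c^- & a^+\\ \hline
\text{starting position} & 1-L & 0 & 1 & L & L+1 & 2L
\end{array}
\]
In $X$, the strand $a$ twists with $a^-$, passes to the right, and twists with $a^+$. In $Y_1$, the strand $c$ twists with $c^-$. In $Y_2$, it then passes to the left and twists with $c^+$.

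A \emph{twist} is the set of $2M$ crossings of one of these pairs, and the \emph{inner twist} is that of $c$ and $c^-$. Strands other than $a$ and $c$ are \emph{background strands}; no two of them cross.

By~\eqref{eq:slide}, every subword $x$ of $X$ that contains $\sigma_{L-1}\sigma_L$ satisfies
\begin{equation}\label{eq:x}
\sigma_L\,x=x\,\sigma_{L-1}.
\end{equation}

\begin{lemma}\label{lem:symmetry}
The half-turn $\sigma_i\mapsto\sigma_{R-i}$ fixes $T_1$. The mirror $\sigma_i\mapsto\sigma_{L-i}$ fixes $T_2$, exchanging $a,a^-,a^+$ with $c,c^-,c^+$.
\end{lemma}

\begin{proof}
The half-turn fixes $X$, so it sends $T_1$ to $\sigma_L^{2M}X$. This is $T_1$ by~\eqref{eq:x}.

For $T_2$, note that $\sigma_R$ commutes with $Y_2$, and write $\delta_{L-2,2-L}=\delta_{L-2,1}\,\delta_{0,2-L}$. We have
\[
\alpha_{1,R-1}\,\sigma_{L-1}^{2M}\,\delta_{L-2,1}=\sigma_L^{2M}\,\delta_{L-1,2}\,\alpha_{1,R-1},\qquad
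\alpha_{1,R-1}\,\delta_{0,2-L}=\delta_{1,2-L}\,\alpha_{2,R-1}.
\]
Therefore
\begin{align*}
T_2&=\sigma_L^{2M}\,\sigma_0^{2M}\,\delta_{L-1,2-L}\,\alpha_{2,R-1}\,\sigma_{1-L}^{2M}\,\sigma_R^{2M}\\
&=\big(\sigma_L^{2M}\,\delta_{L-1,2-L}\,\sigma_{1-L}^{2M}\big)\big(\sigma_1^{2M}\,\alpha_{2,R-1}\,\sigma_R^{2M}\big),
\end{align*}
and the last word is the mirror image of $XY_2$. The mirror acts on positions by $p\mapsto L+1-p$, which exchanges the strands as stated.
\end{proof}

\begin{lemma}\label{lem:order}
The following hold in every word for $T$.
\begin{enumerate}
\item Deleting $a$ leaves the word $Y$. Deleting $c$ leaves the rigid word $\sigma_0^{2M}\alpha_{1,R-2}\,\sigma_{R-1}^{2M}$. In particular, $a$ meets background strands in the same order as in $X$, and $c$ meets them in the same order as in $Y$.
\item The strand $a$ crosses $c$ before it first crosses $a^+$.
\item No crossing of the inner twist occurs between the crossing of $a$ with $c$ and the crossing of $a$ with $c^-$.
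\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds for the word $XY$. The resulting words are rigid, so it holds for every word. For part 2, the strand $c$ starts between $a$ and $a^+$ and never crosses $a^+$. For part 3, the strand $a$ starts to the left of $c$ and $c^-$ and crosses each of them once. Between these two crossings it separates them.
\end{proof}

\subsection{Extracting a link}

\begin{lemma}\label{lem:findrun}
For sufficiently large $M$, the following holds in the normal diagram for $T$. Given $M$ consecutive crossings of one twist, there is a factor which is a run and has all its crossings among them.
\end{lemma}

\begin{proof}
Only $a$ and $c$ cross a background strand, so a background strand stays within distance $2$ of its starting position $p$. Any tile in which it is crossed thus lies in $[p-K-1,\,p+K+1]$. The starting positions of $a^\pm$ and $c^\pm$ are at least $L-1>2K+2$ apart. Hence no tile contains crossings of two different twists, and tiles containing crossings of different twists occupy disjoint intervals.

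Call a tile \emph{impure} if it contains a crossing that belongs to no twist. There are fewer than $4L$ such crossings. List the tiles in a compatible order. The impure tiles contain fewer than $4LK$ crossings in all, and they divide the list into at most $4L$ segments. Some segment therefore contains at least $(M-4LK)/4L$ of the given crossings.

Within this segment, tiles of different twists commute. So the tiles of the given twist form a factor, which represents a power of a single $\sigma_j$. Keep those of its tiles that contain only given crossings. They form a smaller factor, with at least $(M-4LK)/4L-2K$ crossings. For large $M$, it contains a run by Lemma~\ref{lem:run}.
\end{proof}

\noindent
From now on, $M$ is large enough for Lemma~\ref{lem:findrun} to hold in $\N$, $\N^m$ and $\N^h$.

\begin{lemma}\label{lem:extract}
Suppose that, in the normal diagram for $T$, at least $M$ crossings of the inner twist precede the crossing of $a$ with $c$. Then there is a link from $L$ to $R$ representing $xy$, where
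\begin{itemize}
\item $x$ is a subword of $X$ which contains $\sigma_{L-1}\sigma_L$ and ends with $\sigma_R^2$;
\item $y$ is a subword of $Y$ which begins with $\sigma_{L-1}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the normal diagram. Choose a run $U$ among the first $M$ crossings of the inner twist, and a run $V$ in the twist of $a$ with $a^+$. By Lemma~\ref{lem:order}(3), the strand $a$ crosses neither $c$ nor $c^-$ until after $U$. Until then $c^-$ is crossed only by $c$, so $U$ is the run at $L$. The strand $a^+$ is crossed only by $a$, so $V$ is the run at $R$.

Along $c$, the run $U$ precedes the crossing of $a$ with $c$. Along $a$, this crossing precedes $V$, by Lemma~\ref{lem:order}(2). Hence $U$ lies below $V$.

Let $H$ consist of the tiles that are at or above the first tile of $U$ and at or below the last tile of $V$. It is convex, has least and greatest tiles, begins with $U$ and ends with $V$. So it is a link from $L$ to $R$. Write $D=D_1HD_2$, where $D_2$ consists of the tiles that are not at or below the last tile of $V$. We compute the braids of $D_2$ and $D_1$ in turn.

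\emph{The part $D_2$.} By Lemma~\ref{lem:order}(1,2), all crossings of $a$ with strands other than $a^+$ precede $V$. So in $D_2$, the strands $a$ and $a^+$ stay in positions $R,R+1$ and cross only each other. The remaining crossings of $D_2$ lie to their left and commute with $\sigma_R$. Deleting $a$ shows that they spell a suffix $y_2$ of $Y$. Thus $D_2$ represents $\sigma_R^{k_2}y_2$ for some $k_2$.

\emph{The part $D_1$.} No tile of $D_1$ is at or above the first tile of $U$. So any crossing of $D_1$ that involves $c$ or $c^-$ precedes $U$ along that strand, and belongs to the inner twist. Hence $c$ and $c^-$ stay in positions $L,L+1$ throughout $D_1$. The remaining crossings of $D_1$ involve $a$, which stays to their left, and so have index at most $L-2$. Deleting $c$ shows that they spell a prefix $x_1$ of $\sigma_0^{2M}\alpha_{1,L-2}$. Thus $D_1$ represents $\sigma_L^{k_1}x_1$ for some $k_1$.

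The crossings of $U$ and $V$ lie in neither $D_1$ nor $D_2$, and each run has at least two crossings. We may therefore write the words $X$ and $Y$ as
\[
X=x_1\,x\,\sigma_R^{k_2},\qquad Y=\sigma_{L-1}^{k_1}\,y\,y_2,
\]
with $x$ and $y$ as in the statement. By~\eqref{eq:x}, and since $\sigma_R$ commutes with every letter of $Y$,
\[
T=XY=(\sigma_L^{k_1}x_1)\,(xy)\,(\sigma_R^{k_2}y_2).
\]
Cancelling the braids of $D_1$ and $D_2$ shows that $H$ represents $xy$.
\end{proof}

\subsection{Early links, late links and traps}

\begin{definition}
In this definition, $x$ is a subword of $\sigma_0^n\alpha_{1,R-1}\sigma_R^n$, for some $n$, which contains $\sigma_{L-1}\sigma_L$, and $k\ge2$.
\begin{itemize}
\item An \emph{early link of size $L$} is a link from $L$ to $R$ representing $x\sigma_{L-1}^k$, where $x$ ends with $\sigma_R^2$.
\item A \emph{late link of size $L$} is a link from $0$ to $L-1$ representing $x\sigma_{L-1}^k$, where $x$ begins with $\sigma_0^2$.
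\end{itemize}
\end{definition}

\noindent
By~\eqref{eq:x}, the half-turn $\sigma_i\mapsto\sigma_{R-i}$ takes early links of $\N$ to late links of $\N^h$, and conversely.

\begin{proposition}\label{prop:dichotomy}
For each $L\ge2K+4$, there is an early link or a late link of size $L$.
\end{proposition}

\begin{proof}
Consider the normal diagram for $T_1$. By Lemma~\ref{lem:order}(3), each of the $2M$ crossings of the inner twist occurs either before $a$ crosses either strand of the pair, or after it has crossed both. If at least $M$ occur before, Lemma~\ref{lem:extract} gives an early link.

Otherwise apply the half-turn. By Lemma~\ref{lem:symmetry}, this gives the normal diagram for $T_1$ in $\N^h$, and in it at least $M$ occur before. So $\N^h$ has an early link, and $\N$ has a late link.
\end{proof}

We also need a more general kind of link. Its first twist lies below its last twist in the diagram, although in the braid it can be slid beyond it.

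\begin{definition}\label{def:trap}
A \emph{trap} is a link from $i$ to $j$ representing $xy$, where $x$ and $y$ are rigid words such that, for some $l$:
\begin{enumerate}
\item $x$ ends with $\sigma_j^2$, and $\sigma_i\,x=x\,\sigma_l$;
\item $y$ begins with $\sigma_l^2$, and has no index greater than $l$;
\item the indices in $y$ are all at most $j-2$, or all at least $j+2$.
\end{enumerate}
\end{definition}

\noindent
Every link produced by Lemma~\ref{lem:extract} is a trap, with $i=L$, $j=R$ and $l=L-1$. The mirror image of an early link of $\N$ is a trap of $\N^m$, because there $y$ is a power of a single letter.

\begin{proposition}\label{prop:trap}
At least one of $\N$ and $\N^m$ has a trap.
\end{proposition}

\begin{proof}
Consider the normal diagram for $T_2$, and the background strand starting at position $2$. It starts between $a$ and $c$, so one of them must cross it before they cross each other.

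Suppose that $c$ does. By Lemma~\ref{lem:order}(1), the whole inner twist then precedes the crossing of $a$ with $c$. Lemma~\ref{lem:extract} gives a trap of $\N$.

Suppose instead that $a$ does. By Lemma~\ref{lem:symmetry}, the mirror image of the diagram is the normal diagram for $T_2$ in $\N^m$, with the roles of $a$ and $c$ exchanged. The previous case gives a trap of $\N^m$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{Extending a trap}

\begin{lemma}\label{lem:extend}
If $\N$ has a trap, then for every sufficiently large $L$ it has a trap with $j=0$ and $l=L$, in which all indices of $y$ lie in $[2,L]$.
\end{lemma}

\begin{proof}
Let $H$ be a trap, with data $i,j,l,x,y$. Choose $j'$ at least two less than $j$ and than every index in $y$. For large $n$, the normal diagram for the rigid word $\sigma_j^n\,\delta_{j-1,j'+1}\,\sigma_{j'}^n$ is totally ordered, and contains a run in each of the two displayed powers. The factor extending from the first run to the second is a link $H_1$ from $j$ to $j'$. It represents a word
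\[
z=\sigma_j^{r}\,\delta_{j-1,j'+1}\,\sigma_{j'}^{r'},\qquad r,r'\ge2.
\]
By Lemma~\ref{lem:splice}, $HH_1$ is a link from $i$ to $j'$, representing $xyz$.

If the indices in $y$ are at least $j+2$, its letters commute with $z$; put $\varepsilon=0$. If they are at most $j-2$, then~\eqref{eq:slide} gives $\sigma_qz=z\sigma_{q+1}$ for each of its letters $\sigma_q$; put $\varepsilon=1$. Let $y'$ be $y$ with all indices raised by $\varepsilon$. Then
\[
xyz=(xz)\,y',\qquad \sigma_i\,(xz)=(xz)\,\sigma_{l+\varepsilon}.
\]
The word $xz$ is rigid and ends with $\sigma_{j'}^2$, and the indices in $y'$ lie in $[j'+2,\,l+\varepsilon]$. So $HH_1$ is a trap. Given a large $L$, take $j'=l+\varepsilon-L$, and translate so that $j'$ becomes $0$.
\end{proof}

\subsection{Two normal diagrams for one braid}

\begin{proposition}\label{prop:conflict}
If $\N$ has a trap, then it has no late link of size $L$ for any sufficiently large $L$.
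\end{proposition}

\begin{proof}
Let $L$ be large. Let $H$ be a trap from $i$ to $0$ as in Lemma~\ref{lem:extend}, representing $xy$. Suppose that $H'$ is a late link of size $L$, representing $x'\sigma_{L-1}^k$.

By~\eqref{eq:slide}, we have $\sigma_q\,x'=x'\sigma_{q-1}$ for $2\le q\le L$. Let $y'$ be $y$ with all indices lowered by one. Since $\sigma_i\,x=x\,\sigma_L$, and $\sigma_0$ commutes with $\sigma_L$ and with $y$, we obtain for all $m,n\ge0$
\begin{equation}\label{eq:twoforms}
\sigma_i^{m+k}\cdot xy\cdot\sigma_0^n\,x'
\;=\;
x\,\sigma_0^n\cdot x'\sigma_{L-1}^k\cdot\sigma_{L-1}^m\,y'.
\end{equation}
We now choose $n$ and $m$ by Lemma~\ref{lem:phase}.
\begin{itemize}
\item The word $x\sigma_0^2x'$ is rigid. So there is an $n$ such that the normal diagram $P'$ for $x\sigma_0^n$ ends at $0$, and the normal diagram $Q$ for $\sigma_0^nx'$ starts at $0$.
\item The word $\sigma_{L-1}^2y'$ is rigid. So there is an $m$ such that the normal diagram for $\sigma_{L-1}^{m+k}$ ends at $L-1$, and the normal diagram $Q'$ for $\sigma_{L-1}^my'$ starts at $L-1$. By (N2), the normal diagram $P$ for $\sigma_i^{m+k}$ ends at $i$.
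\end{itemize}
By Lemma~\ref{lem:splice}, both $PHQ$ and $P'H'Q'$ are normal. They represent the two sides of~\eqref{eq:twoforms}.

These diagrams are different. Each has a greatest tile, namely the last tile of the totally ordered diagram $Q$ or $Q'$. The last tile of $Q$ contains the last letter of $x'$, whose index is at least $L$. Every letter in $Q'$ has index at most $L-1$. This contradicts (N1).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:conflict} and~\ref{prop:dichotomy}, a local normal form with a trap has early links of all sufficiently large sizes. The mirror image of an early link is a trap. So if either of $\N$ and $\N^m$ has a trap, then both do. By Proposition~\ref{prop:trap}, it follows that every local normal form has a trap.

Now suppose that a local normal form $\N$ exists. It has a trap, and hence early links of all large sizes. Applying half-turns, $\N^h$ has late links of all large sizes. But $\N^h$ is itself a local normal form, so it has a trap. This contradicts Proposition~\ref{prop:conflict}.
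\end{proof}

\end{document}
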